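\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Poisson bounds for complex coefficients]{Poisson bounds for Dirichlet-to-Neumann semigroups with complex coefficients, and kernel estimates over irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poisson bounds for the heat kernel of the Dirichlet-to-Neumann operator associated with an elliptic operator with complex H\"older coefficients over a $C^{1+\kappa}$-domain. This settles a problem posed by ter Elst and Ouhabaz. The bounds hold more generally for coercive elliptic systems and complex times, with unbounded lower-order coefficients, under a Dini condition which is imposed only at the boundary. We first establish a kernel estimate over extension domains with Ahlfors regular boundary, in terms of two local properties of the Dirichlet and Neumann problems. We then verify these properties in concrete situations. As further consequences, we obtain holomorphy on $L^1$ for continuous complex coefficients over $C^1$-domains, Poisson bounds which are uniform in periodic homogenization, and kernel bounds for systems with measurable coefficients over planar fractal domains.
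\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Our purpose is to obtain pointwise estimates for the heat kernel of the Dirichlet-to-Neumann operator in situations where no maximum principle is available, namely for equations with complex coefficients and for systems.

We begin by describing the operators. Let $\Omega\subseteq\R^N$, $N\geq2$, be a bounded domain, and let $\mu$ be a measure on $\Gamma:=\partial\Omega$. The reader may think of the surface measure; the precise conditions are given in Assumption \ref{As}. On $H:=H^1(\Omega;\C^m)$, $m\geq1$, consider the form $\E:=\E_0+\E_1$, where
\begin{align}
\E_0(u,v)&:=\int_\Omega\langle A\nabla u,\nabla v\rangle\,dX,\label{E0}\\
\E_1(u,v)&:=\int_\Omega\big(\langle\hat au,\nabla v\rangle+\langle\check a\nabla u,v\rangle+\langle Vu,v\rangle\big)\,dX+\int_\Gamma\langle\beta u,v\rangle\,d\mu.\label{E1}
\end{align}
All coefficients are measurable complex matrices of the appropriate sizes, and no symmetry is required.

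\begin{definition}\label{DtN}
Let $f,g\in L^2_\mu(\Gamma;\C^m)$. We write $f\in D(\DN)$ and $\DN f=g$ if there exists $u\in H$ with trace $f$ such that
$$\E(u,\varphi)=\int_\Gamma\langle g,\varphi\rangle\,d\mu\qquad\text{for all }\varphi\in H.$$
We call $\DN$ the {\bf Dirichlet-to-Neumann operator} of $\E$.
\end{definition}

The semigroup $S_t:=e^{-t\DN}$ solves the elliptic system associated with $\E$ under the dynamical boundary condition $u_t+\partial_\nu u=0$. When $\mu$ is comparable to the surface measure, one says that {\it Poisson bounds} hold if $S_t$ has a kernel such that
\begin{equation}\label{Poisson}
|K_t(x,y)|\,\leq\,Ce^{Ct}\,\frac{t}{(t+|x-y|)^N},\qquad t>0.
\end{equation}
These bounds do for $\DN$ what Gaussian bounds do for second-order differential operators.

Our main result, Theorem \ref{Thm-Poisson}, states that \eqref{Poisson} holds, for complex times as well, whenever $\Omega$ is of class $C^{1,\mathrm{Dini}}$, the form $\E_0$ satisfies G\r{a}rding's inequality on $H$, and $A$ is Dini continuous at the points of $\Gamma$. As usual, $0$ is assumed not to be a Dirichlet eigenvalue. Of the lower-order coefficients we only require
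$$\hat a,\,\check a\in L^p(\Omega),\qquad V\in L^{p/2}(\Omega),\qquad\beta\in L^{p_0}_\mu(\Gamma),\qquad p>N,\quad p_0>N-1.$$
If the Dini condition is weakened to continuity, the estimate survives with an arbitrarily small loss in the rate of decay, and some loss is unavoidable.

Both statements are derived from a general result, Theorem \ref{Thm-general}, valid over every extension domain whose boundary carries a $d$-Ahlfors measure, $d\in(N-2,N)$. Suppose that local solutions of the Dirichlet problems for $A$ and $A^*$ vanish at the boundary with orders $\gamma$ and $\gamma^*$, and that local solutions of the two Neumann problems are bounded there. Then
\begin{equation}\label{general}
|K_t(x,y)|\,\leq\,Ce^{Ct}\rho^{-d}\left(1+\frac{|x-y|}{\rho}\right)^{-(N-2+\gamma+\gamma^*)},\qquad\rho:=t^{1/(d+2-N)}.
\end{equation}
The exponents are transferred without loss. This is essential, since \eqref{Poisson} is the endpoint case $\gamma=\gamma^*=1$, $d=N-1$.

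Let us review what was known. Over $C^\infty$-domains, \eqref{Poisson} was proved by ter Elst and Ouhabaz \cite{EO14} for the Laplacian with a positive potential. Gimperlein and Grubb \cite{GG} obtained such bounds by pseudodifferential methods, which allow non-selfadjoint operators but require smoothness. The case of real symmetric H\"older coefficients over $C^{1+\kappa}$-domains was treated in \cite{EO19}; see \cite{BE} for a measurable weight on the boundary. Over Lipschitz domains, ter Elst and Wong \cite{EW} proved uniform and H\"older estimates for the kernel when the principal coefficients are real and the lower-order ones are complex. The closest result to ours is \cite[Theorem 1.3]{EO24}, which gives \eqref{Poisson} over $C^{1+\kappa}$-domains for $m=1$ and $\beta=0$, with $V$ bounded and with $A$, $\hat a$, $\check a$ real and H\"older continuous. The commutator estimates of that paper hold for complex coefficients, but its $L^\infty$-estimate for the semigroup uses real ones. Right after that theorem, the authors conjecture that \eqref{Poisson} holds for complex coefficients, and they leave this as an open problem. Theorem \ref{Thm-Poisson} proves their conjecture.

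Our general setting is adapted from the work of Lancia and V\'elez-Santiago \cite{LV} on a priori estimates over irregular domains. There the geometry enters only through the Sobolev and trace embeddings for a measure of dimension $d>N-2$. The boundary terms and the unbounded coefficients then become subcritical parts of a single form, and boundedness follows from an iteration which couples an interior quantity with a boundary quantity. We control the lower-order terms by the same embeddings, and we use the Dirichlet-to-Neumann operator relative to a general measure, as in \cite[Section 7.2]{LV} (which builds on \cite{AE}). The iteration of \cite{LV} runs over level sets, which are not available for complex solutions; ours runs over radii.

The resolvent of $\DN$ is given by a Robin problem with a large complex parameter $\lambda$. Below the length $|\lambda|^{-1/(d+2-N)}$ the boundary term is subcritical, and the problem is a perturbation of the Neumann problem. We show that above this length it is a perturbation of the Dirichlet problem, with errors which are summable over the scales. For real equations, these two regimes were identified by David, Decio, Engelstein, Filoche, Mayboroda and Michetti \cite{DD}, whose arguments depend on the maximum principle. We use energy estimates only. Several other ideas are borrowed. Kernel bounds for complex coefficients were derived from elliptic regularity by Auscher \cite{Au}. Estimates valid down to a microscopic scale come from homogenization \cite{AL,AS}. The summation of differences of successive approximations is a device from Schauder theory; see \cite{Wa}.

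The article is arranged in the following way. Section \ref{sec2} contains the assumptions, a Hardy inequality and an iteration lemma. In section \ref{sec3} we estimate solutions of the elliptic problem above and below the critical length. Section \ref{sec4} deals with the semigroup and proves \eqref{general}. In section \ref{sec5} we obtain the Poisson bounds. Section \ref{sec6} treats irregular regions and shows the limits of the results.

\section{Preliminaries and auxiliary results}\label{sec2}

\subsection{Notation and main assumption}

Balls $B(x,r)$ are closed, and $\delta:=\operatorname{dist}(\cdot,\Gamma)$. We write $\|\cdot\|_\Omega$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2_\mu(\Gamma)$, and $(\cdot,\cdot)_\Gamma$ for the inner product of the latter. A function and its trace are denoted by the same letter.

\begin{assumption}\label{As}
The following conditions hold throughout.
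\begin{enumerate}
\item[(a)] $\Omega$ is a bounded connected $H^1$-extension domain. For some $d\in(N-2,N)$ one has $C^{-1}r^d\leq\mu(B(x,r))\leq Cr^d$ for all $x\in\Gamma$ and $0<r\leq1$. We put
$$\alpha:=d+2-N\in(0,2).$$
\item[(b)] $A\in L^\infty(\Omega)$, \ $\hat a,\check a\in L^p(\Omega)$, \ $V\in L^{p/2}(\Omega)$ and $\beta\in L^{p_0}_\mu(\Gamma)$, where $p>N$ and $p_0>d/\alpha$.
\item[(c)] There are $c,C>0$ such that $\re\E_0(u,u)\geq c\|u\|_H^2-C\|u\|^2_\Omega$ for all $u\in H$.
\item[(d)] If $u\in H$ has zero trace, and $\E(u,\varphi)=0$ for all $\varphi\in H$ with zero trace, then $u=0$.
\end{enumerate}
\end{assumption}

Condition (c) holds if $\re\langle A\xi,\xi\rangle\geq c|\xi|^2$. By Korn's inequality, it also holds for linear elasticity over Lipschitz domains. Condition (d) says that $0$ is not a Dirichlet eigenvalue, and it makes $\DN$ single-valued. Let $\theta_A$ be the supremum of those $\theta\in[0,\pi/2)$ for which both $e^{\pm i\theta}\E_0$ satisfy (c). These $\theta$ form an interval. Since $A$ is bounded we have $\theta_A>0$, and $\theta_A=\pi/2$ when $A=A^*$.

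We use the following known facts (see \cite{Bi,HKT} and \cite[Section 2]{LV}). One has $|\Omega\cap B(X,r)|\geq cr^N$ for $X\in\overline\Omega$ and $r\leq1$. The embedding $H\hookrightarrow L^q(\Omega)$ is compact for $q<2N/(N-2)$. The restriction of smooth functions to $\Gamma$ extends to a compact trace map $H\to L^q_\mu(\Gamma)$ for $q<2d/(N-2)$. When $N=2$, every finite $q$ is allowed.

From now on we fix $0<\theta<\theta'<\theta''<\theta_A$, and set
$$\Sigma:=\{\lambda\neq0:|\arg\lambda|\leq\pi/2+\theta'\},$$
$$\E_{(\lambda)}:=\E+\lambda(\cdot,\cdot)_\Gamma,\qquad\|u\|^2_\lambda:=\|u\|_H^2+|\lambda|\,\|u\|_\Gamma^2.$$
Constants may depend on the data and on these angles, but never on $\lambda$, points, radii or times. By H\"older's inequality and the compactness just mentioned, $|\E_1(u,u)|\leq\epsilon\|u\|^2_H+C_\epsilon\|u\|_\Omega^2$ for every $\epsilon>0$. For each $\lambda\in\Sigma\cup\{0\}$, one of the two numbers $\tau=e^{\pm i\theta''}$ satisfies $\re(\tau\lambda)\geq c|\lambda|$. For this $\tau$,
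\begin{equation}\label{coercive}
\re\big(\tau\E_{(\lambda)}(u,u)\big)\,\geq\,c\|u\|_\lambda^2-C\|u\|_\Omega^2,\qquad u\in H.
\end{equation}
The adjoint form $\E^*(u,v):=\overline{\E(v,u)}$ has principal coefficient $A^*$. It satisfies Assumption \ref{As} as well (use the Fredholm alternative for (d)), with the same $\theta_A$.

For $x\in\Gamma$, let $H(x,r)$ consist of the $\varphi\in H$ which vanish a.e. in $\Omega\setminus B(x,r)$, and let $H_0(x,r)$ be the subspace of those with zero trace. With the center $x$ understood, we put
$$M(u,r)^2:=r^{-N}\int_{\Omega\cap B(x,r)}|u|^2\,dX,\qquad M_\Gamma(u,r)^2:=r^{-d}\int_{\Gamma\cap B(x,r)}|u|^2\,d\mu.$$

\subsection{Hardy and Caccioppoli inequalities}

Part (a) of the next lemma is proved by the maximal function method of \cite{Ha,KM}.

\begin{lemma}\label{Lem-Hardy}
\begin{enumerate}
\item[(a)] For all $u\in H$ and $0<\rho\leq1$,
\begin{equation}\label{Hardy}
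\left\|\frac{u}{\delta+\rho}\right\|^2_\Omega\,\leq\,C\left(\|u\|_H^2+\rho^{-\alpha}\|u\|_\Gamma^2\right).
\end{equation}
\item[(b)] There are $R_0,\varepsilon\in(0,1)$ such that, for $x\in\Gamma$, $r\leq R_0$ and $\varphi,\psi\in H(x,r)$,
\begin{gather}
\|\varphi\|_\Omega\leq Cr\|\varphi\|_H,\qquad\|\varphi\|_\Gamma\leq Cr^{\alpha/2}\|\varphi\|_H,\label{small1}\\
\re\E_0(\varphi,\varphi)\geq c\|\varphi\|_H^2,\qquad|\E_1(\varphi,\psi)|\leq Cr^\varepsilon\|\varphi\|_H\|\psi\|_H.\label{small2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\max\{1,N-d\}<q\leq2$, and pick $a\in(N-q,d)$. Let $U$ be smooth on $\R^N$, and let $U_B$ be its mean over a ball $B$ of radius $r$. For $y\in B$, H\"older's inequality gives
$$|U(y)-U_B|^q\leq C\left(\int_B\frac{|\nabla U(X)|}{|X-y|^{N-1}}\,dX\right)^q\leq Cr^{q+a-N}\int_B\frac{|\nabla U(X)|^q}{|X-y|^{a}}\,dX.$$
Since $\int_B|X-y|^{-a}d\mu(y)\leq Cr^{d-a}$ for $X\in B$, it follows that
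\begin{equation}\label{TP}
\int_B|U-U_B|^q\,d\mu\,\leq\,Cr^{q+d-N}\int_B|\nabla U|^q\,dX.
\end{equation}

(a) By extension and density, it suffices to prove \eqref{Hardy} for $U\in C_c^\infty(\R^N)$, with $\|\nabla U\|_{L^2(\R^N)}$ in place of $\|u\|_H$. Given $X\in\Omega$, put $h:=\delta(X)+\rho$ and $B:=B(X,2h)$, so that $\mu(B)\geq ch^d$. We average the inequality
$$|U(X)|\leq|U(X)-U_B|+|U_B-U(y)|+|U(y)|$$
over $y\in B$ with respect to $\mu$, and use \eqref{TP} with some $q<2$. If $\mathcal M$ denotes the Hardy--Littlewood maximal operator, we obtain
$$\frac{|U(X)|^2}{h^2}\leq C\big(\mathcal M(|\nabla U|^q)(X)\big)^{2/q}+C\int_\Gamma\frac{|U(y)|^2}{(|X-y|+\rho)^{d+2}}\,d\mu(y).$$
Now integrate in $X$. The operator $\mathcal M$ is bounded on $L^{2/q}$, and $\int_{\R^N}(|X|+\rho)^{-d-2}dX=C\rho^{-\alpha}$. This proves (a).

(b) If $R_0$ is small, then $\Omega$ contains a point $X$ with $|X-x|=3r$. The extension $U$ of $\varphi$ vanishes on $\Omega\cap B(X,r)$, a subset of $B:=B(x,4r)$ of measure at least $cr^N$. By Poincar\'e's inequality, $|U_B|\leq Cr^{1-N/2}\|\varphi\|_H$. Thus \eqref{small1} follows from Poincar\'e's inequality and \eqref{TP} with $q=2$. After decreasing $R_0$, Assumption \ref{As}(c) gives the first part of \eqref{small2}. For the second part, apply H\"older's inequality and the embeddings with $p$, $p_0$ replaced by slightly smaller admissible exponents. The corresponding norms of the coefficients over $B(x,r)$ are $O(r^\varepsilon)$.
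\end{proof}

We will decrease $R_0$ and $\varepsilon$ when convenient.

\begin{lemma}\label{Lem-Cacc}
Let $u\in H$, $\lambda\in\Sigma\cup\{0\}$, and let $\psi$ be a real Lipschitz function on $\R^N$. Then
\begin{equation}\label{Cacc}
\|\psi u\|_\lambda^2\,\leq\,C\left(|\E_{(\lambda)}(u,\psi^2u)|+\|\,|\nabla\psi|u\|_\Omega^2+\|\psi u\|_\Omega^2\right),
\end{equation}
with $C$ independent of $\psi$. The same is true with $\E_0$ in place of $\E$.
\end{lemma}

\begin{proof}
Put $W:=\nabla(\psi u)$ and $D:=u\otimes\nabla\psi$. Then $\psi\nabla u=W-D$ and $\nabla(\psi^2u)=\psi(W+D)$. Multiplication by $|\hat a|+|\check a|$ is bounded from $H$ to $L^2(\Omega)$, and therefore
$$|\E_{(\lambda)}(u,\psi^2u)-\E_{(\lambda)}(\psi u,\psi u)|\leq C\|D\|_\Omega\big(\|\psi u\|_H+\|D\|_\Omega\big).$$
We conclude by \eqref{coercive} and Young's inequality.
\end{proof}

\subsection{An iteration lemma}

The following lemma transfers a rate of decay from a class of model solutions to any function which is well approximated by them at every scale.

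\begin{lemma}\label{Lem-iter}
Let $\m_0,\ldots,\m_J$ be seminorms on a vector space, with $\m_{j+1}\leq2^N\m_j$. Let $\gamma\in\R$, and let $\mathcal S_1\subseteq\cdots\subseteq\mathcal S_J$ be subspaces such that
$$\m_l(v)\leq C_04^{-(l-j)\gamma}\m_j(v)\qquad\text{for }v\in\mathcal S_j,\quad 1\leq j\leq l\leq J.$$
Suppose that $u$ is a vector, that $\epsilon_j,h_j\geq0$, and that for $0\leq j<J$ there is $v_{j+1}\in\mathcal S_{j+1}$ with
$$\m_{j+1}(u-v_{j+1})\leq\epsilon_j\m_j(u)+h_j.$$
Then, for a constant $C=C(N,\gamma,C_0)$,
$$4^{J\gamma}\m_J(u)\,\leq\,C\exp\Big(C\sum_{j<J}\epsilon_j\Big)\Big(\m_0(u)+\sum_{j<J}4^{j\gamma}h_j\Big).$$
\end{lemma}

\begin{proof}
Put $e_j:=\epsilon_j\m_j(u)+h_j$ and $y_j:=4^{j\gamma}\m_j(u)$. For $1\leq l\leq J$, write
$$u=v_1+\sum_{j=2}^l(v_j-v_{j-1})+(u-v_l).$$
Here $\m_1(v_1)\leq2^N\m_0(u)+e_0$ and $\m_l(u-v_l)\leq e_{l-1}$. Moreover, $v_j-v_{j-1}\in\mathcal S_j$ and $\m_j(v_j-v_{j-1})\leq e_{j-1}+2^Ne_{j-2}$. Applying the decay hypothesis to $v_1$ and to each difference, we get
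$$y_l\leq C\Big(y_0+\sum_{j<J}4^{j\gamma}h_j\Big)+C\sum_{j<l}\epsilon_jy_j.$$
The discrete Gronwall inequality completes the proof.
\end{proof}

\section{The elliptic problem}\label{sec3}

\subsection{Solvability of the complex Robin problem}

Let $H^*$ be the antidual of $H$, and let $\|\cdot\|^*_\lambda$ be the norm dual to $\|\cdot\|_\lambda$.

\begin{prop}\label{Prop-solv}
There is $\lambda_0\geq1$ such that, for $\lambda\in\Sigma$ with $|\lambda|\geq\lambda_0$ and $F\in H^*$, the equation $\E_{(\lambda)}(u,\cdot)=F$ has a unique solution $u=G_\lambda F\in H$, and
\begin{equation}\label{Glambda}
\|G_\lambda F\|_\lambda\leq C\|F\|^*_\lambda.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{coercive} the problem is Fredholm of index zero, so it is enough to prove the a priori estimate. If this fails for every $\lambda_0$, there are $\lambda_n\in\Sigma$ and $u_n\in H$ with
$$|\lambda_n|\to\infty,\qquad\|u_n\|_{\lambda_n}=1,\qquad\|\E_{(\lambda_n)}(u_n,\cdot)\|^*_{\lambda_n}\to0.$$
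A subsequence converges to some $u$, weakly in $H$ and strongly in $L^2(\Omega)$. The limit has zero trace, and $\E(u,\varphi)=0$ for all $\varphi$ with zero trace. Hence $u=0$. Then \eqref{coercive} yields $\|u_n\|_{\lambda_n}\to0$, a contradiction.
\end{proof}

We now introduce the two local properties on which our estimates rest. They involve only the principal part, and only balls centered on $\Gamma$.

\begin{definition}\label{Def-DN}
A function $v\in H$ is a {\bf Neumann solution} in $B(x,r)$ if $\E_0(v,\varphi)=0$ for all $\varphi\in H(x,r)$. It is a {\bf Dirichlet solution} in $B(x,r)$ if it has zero trace and $\E_0(v,\varphi)=0$ for all $\varphi\in H_0(x,r)$. Given $\gamma>1-N/2$, we consider the following conditions on $A$, required for some $C,R_0>0$ and all $x\in\Gamma$, $0<s\leq r\leq R_0$:
\begin{enumerate}
\item[{\bf (D$_\gamma$)}] $M(v,s)\leq C(s/r)^\gamma M(v,r)$ for every Dirichlet solution $v$ in $B(x,r)$;
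\item[{\bf (N)}] $M(v,s)\leq CM(v,r)$ for every Neumann solution $v$ in $B(x,r)$.
\end{enumerate}
\end{definition}

To measure the interior and boundary values together, we use the restriction map
$$P_{x,r}:H\to L^2\big(\Omega\cap B(x,r),r^{-N}dX\big)\times L^2\big(\Gamma\cap B(x,r),r^{-d}\mu\big),$$
for which $\|P_{x,r}u\|^2=M(u,r)^2+M_\Gamma(u,r)^2$. Given $x$ and $r$, we denote by $\eta$ and $\tilde\eta$ cut-off functions with values in $[0,1]$ and gradients bounded by $C/r$. We take $\eta=1$ on $B(x,r/4)$ with support in $B(x,r/2)$, and $\tilde\eta=1$ on $B(x,r/2)$ with support in $B(x,r)$.

\subsection{A priori estimates above the critical length}

\begin{prop}\label{Prop-large}
Assume that $A$ satisfies {\bf (D$_\gamma$)}. Let $x\in\Gamma$, $\lambda\in\Sigma$ and $|\lambda|^{-1/\alpha}\leq\rho\leq R\leq R_0$. If $u\in H$ and $\E_{(\lambda)}(u,\varphi)=0$ for all $\varphi\in H(x,R)$, then
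$$\|P_{x,\rho}u\|\,\leq\,C(\rho/R)^\gamma\|P_{x,R}u\|.$$
\end{prop}

\begin{proof}
Let $\rho\leq r\leq R$, and put $L:=r^{N/2-1}M(u,r)$ and $h:=\delta+\rho$. Since $\rho^{-\alpha}\leq|\lambda|$, inequality \eqref{Hardy} gives
\begin{equation}\label{H2}
\|\varphi/h\|_\Omega\leq C\|\varphi\|_\lambda,\qquad\varphi\in H.
\end{equation}

\noindent$\bullet$ {\it\underline{Step 1}: the boundary layer carries little energy.} By \eqref{Cacc},
\begin{equation}\label{C1}
\|\eta u\|_\lambda+\|\tilde\eta u\|_\lambda\leq CL.
\end{equation}
As $|\lambda|^{-1}\leq r^\alpha$, this implies in particular that
\begin{equation}\label{C2}
M_\Gamma(u,r/2)\leq CM(u,r).
\end{equation}
Next we use a weight in the manner of Agmon \cite{Ag}. Let $w:=(r/h)^\varepsilon$ and $\psi:=\eta w$. We have $|\nabla w|\leq\varepsilon w/h$ and $w\leq1+r/h$. Hence \eqref{Cacc}, \eqref{H2} and \eqref{C1} show that
$$\|\psi u\|_\lambda\leq C\varepsilon\|\psi u/h\|_\Omega+Cr^{-1}\|w\tilde\eta u\|_\Omega\leq C\varepsilon\|\psi u\|_\lambda+CL,$$
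with $C$ independent of $\varepsilon\in(0,1)$. Fixing $\varepsilon$ small, we get $\|\psi u\|_\lambda\leq CL$.

Let $\chi:=(1-\delta/\rho)^+$. On the support of $\chi$ one has $\rho\leq h\leq2\rho$, so that
$$|\chi/w|+h\,|\nabla(\chi/w)|\leq C(\rho/r)^\varepsilon.$$
Writing $\chi\eta u=(\chi/w)\psi u$ and using \eqref{H2} again, we arrive at
\begin{equation}\label{layer}
\|\chi\eta u\|_H\leq C(\rho/r)^\varepsilon L.
\end{equation}

\noindent$\bullet$ {\it\underline{Step 2}: approximation by a Dirichlet solution.} By \eqref{small2} and the Lax--Milgram theorem, there is $\xi\in H_0(x,r)$ such that
$$\E_0(\xi,\varphi)=-\E_0(\chi\eta u,\varphi)-\E_1(\eta u,\varphi)\qquad\text{for all }\varphi\in H_0(x,r).$$
From \eqref{small2}, \eqref{C1} and \eqref{layer} we see that $\|\xi\|_H\leq C((\rho/r)^\varepsilon+r^\varepsilon)L$. The function $v:=(1-\chi)\eta u-\xi$ has zero trace. For $\varphi\in H_0(x,r/4)$,
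$$\E_0(v,\varphi)=\E(\eta u,\varphi)=\E_{(\lambda)}(u,\varphi)=0.$$
Thus $v$ is a Dirichlet solution in $B(x,r/4)$. In that ball $u-v$ coincides with $\chi\eta u+\xi\in H(x,r)$, and \eqref{small1} gives
\begin{equation}\label{approxD}
M(u-v,r/4)\leq C\big((\rho/r)^\varepsilon+r^\varepsilon\big)M(u,r).
\end{equation}

\noindent$\bullet$ {\it\underline{Step 3}: iteration.} The assertion is trivial if $R<2\rho$. Otherwise put $r_j:=4^{-j}R$, and choose $J$ with $2\rho\leq r_J<8\rho$. We apply Lemma \ref{Lem-iter} with $\m_j:=M(\cdot,r_j)$, taking for $\mathcal S_j$ the Dirichlet solutions in $B(x,r_j)$. By \eqref{approxD} we may take $h_j=0$ and $\epsilon_j=C((\rho/r_j)^\varepsilon+r_j^\varepsilon)$. The sum of the $\epsilon_j$ over $j<J$ is bounded independently of $\rho$ and $R$. Therefore $M(u,r_J)\leq C(\rho/R)^\gamma M(u,R)$. Finally, $\|P_{x,\rho}u\|\leq CM(u,r_J)$ by \eqref{C2}.
\end{proof}

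\begin{corollary}\label{Cor-G}
Assume that $A$ satisfies {\bf (D$_\gamma$)} and that $A^*$ satisfies {\bf (D$_{\gamma^*}$)}, and put $\sigma:=N-2+\gamma+\gamma^*>0$. If $\lambda\in\Sigma$, $|\lambda|\geq\lambda_0$ and $|\lambda|^{-1/\alpha}\leq\rho\leq R_0$, then for all $x,y\in\Gamma$,
$$\|P_{x,\rho}G_\lambda P_{y,\rho}^*\|\,\leq\,C\rho^{2-N}\left(1+|x-y|/\rho\right)^{-\sigma}.$$
\end{corollary}

\begin{proof}
For $\rho\leq r\leq R_0$, inequality \eqref{Hardy} with $r$ in place of $\rho$ and the bound $|\lambda|^{-1}\leq r^\alpha$ give $\|P_{x,r}u\|\leq Cr^{1-N/2}\|u\|_\lambda$. Hence, by \eqref{Glambda},
\begin{equation}\label{basic}
\|P_{x,r}G_\lambda P_{y,r}^*\|\leq Cr^{2-N}.
\end{equation}
This settles the case $|x-y|<3\rho$. Otherwise let $R:=\min\{|x-y|/3,R_0\}\geq\rho$, which is comparable to $|x-y|$. The balls $B(x,R)$ and $B(y,R)$ are disjoint, so the functionals in the range of $P^*_{y,\rho}$ vanish on $H(x,R)$, and those in the range of $P^*_{x,R}$ vanish on $H(y,R)$. Also, $G_\lambda^*$ is the solution operator for $\E^*$ with parameter $\bar\lambda$. Two applications of Proposition \ref{Prop-large} give
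\begin{align*}
\|P_{x,\rho}G_\lambda P_{y,\rho}^*\|&\leq C(\rho/R)^\gamma\|P_{x,R}G_\lambda P_{y,\rho}^*\|=C(\rho/R)^\gamma\|P_{y,\rho}G^*_\lambda P_{x,R}^*\|\\
&\leq C(\rho/R)^{\gamma+\gamma^*}\|P_{y,R}G^*_\lambda P_{x,R}^*\|.
\end{align*}
It remains to use \eqref{basic} with $r=R$.
\end{proof}

\subsection{A priori estimates below the critical length}

The next result will be applied to the time derivatives of a solution of the evolution problem. Each of them is, up to a factor, the conormal derivative of the preceding one. We put $k:=\lceil d/\alpha\rceil$.

\begin{prop}\label{Prop-small}
Assume that $A$ satisfies {\bf (N)}. Let $x\in\Gamma$, $\rho\leq R_0$ and $z\in\C$ with $|z|=\rho^\alpha$. Suppose that $u_0,\ldots,u_k\in H$ satisfy
\begin{equation}\label{chain}
\E(u_n,\varphi)=z^{-1}(u_{n+1},\varphi)_\Gamma\qquad\text{for all }\varphi\in H,\quad0\leq n<k.
\end{equation}
Then
$$\sup_{j\geq0}M_\Gamma(u_0,4^{-j}\rho)\,\leq\,C\sum_{n=0}^k\|P_{x,\rho}u_n\|.$$
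\end{prop}

\begin{proof}
Suppose first that $\E(u,\cdot)=(g,\cdot)_\Gamma$ for some $g\in L^2_\mu(\Gamma)$, and let $r\leq R_0$. By \eqref{small1},
$$|(g,\varphi)_\Gamma|\leq Cr^{N/2-1+\alpha}M_\Gamma(g,r)\|\varphi\|_H\qquad\text{for }\varphi\in H(x,r),$$
and the same bound holds for $(\eta g,\varphi)_\Gamma$. Hence \eqref{Cacc} with $\lambda=0$ gives
$$\|\eta u\|_H\leq Cr^{N/2-1}\big(M(u,r)+r^\alpha M_\Gamma(g,r)\big).$$
By \eqref{small1} again,
\begin{equation}\label{bdry}
M_\Gamma(u,r/4)\leq C\big(M(u,r)+r^\alpha M_\Gamma(g,r)\big).
\end{equation}
Let $\xi\in H(x,r)$ solve $\E_0(\xi,\varphi)=(g,\varphi)_\Gamma-\E_1(\eta u,\varphi)$ for all $\varphi\in H(x,r)$. Then $v:=\eta u-\xi$ is a Neumann solution in $B(x,r/4)$, and by \eqref{small1} and \eqref{small2},
$$M(u-v,r/4)\leq Cr^{1-N/2}\|\xi\|_H\leq Cr^\varepsilon M(u,r)+Cr^\alpha M_\Gamma(g,r).$$
Put $r_j:=4^{-j}\rho$. We apply Lemma \ref{Lem-iter} to the Neumann solutions, with $\gamma=0$, $\epsilon_j=Cr_j^\varepsilon$ and $h_j=Cr_j^\alpha M_\Gamma(g,r_j)$, and insert the outcome into \eqref{bdry}. This yields
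\begin{equation}\label{potential}
M_\Gamma(u,r_J)\leq C\|P_{x,\rho}u\|+C\sum_{j<J}r_j^\alpha M_\Gamma(g,r_j)\qquad\text{for all }J\geq0.
\end{equation}

Now let $Z:=\sum_n\|P_{x,\rho}u_n\|$. Suppose that, for some $a\geq0$, one has $M_\Gamma(u_{n+1},r_j)\leq C4^{ja}Z$ for all $j$. Then \eqref{potential} with $g=z^{-1}u_{n+1}$ gives
$$M_\Gamma(u_n,r_J)\leq CZ\Big(1+\sum_{j<J}4^{j(a-\alpha)}\Big)\leq C4^{Ja'}Z,\qquad a':=(a-\alpha/2)^+.$$
For $u_k$ the hypothesis holds trivially with $a=d/2$. After $k$ steps we reach $u_0$ with exponent $0$.
\end{proof}

\section{The parabolic problem}\label{sec4}

\subsection{The semigroup}

By Definition \ref{DtN} and Proposition \ref{Prop-solv}, the operator $\lambda+\DN$ is invertible for $\lambda\in\Sigma$ with $|\lambda|\geq\lambda_0$, and $(\lambda+\DN)^{-1}f$ is the trace of $G_\lambda(f,\cdot)_\Gamma$. From \eqref{Glambda} we get $\|(\lambda+\DN)^{-1}\|\leq C/|\lambda|$. Since $L^2_\mu(\Gamma)$ is reflexive, $\DN$ is densely defined, and $-\DN$ generates a holomorphic $C_0$-semigroup $S_z$. As $\theta'<\theta_A$ was arbitrary, $S_z$ is defined for $|\arg z|<\theta_A$. For $|\arg z|\leq\theta$ its norm is at most $Ce^{C|z|}$.

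\subsection{Kernel estimates}

\begin{theorem}\label{Thm-general}
Let Assumption \ref{As} hold. Suppose that $A$ satisfies {\bf (D$_\gamma$)} and {\bf (N)}, and that $A^*$ satisfies {\bf (D$_{\gamma^*}$)} and {\bf (N)}. Then for each $\theta<\theta_A$ there is $C>0$ such that, for $z\neq0$ with $|\arg z|\leq\theta$, the operator $S_z$ has a matrix kernel with respect to $\mu$ satisfying
\begin{equation}\label{kernel}
|K_z(x,y)|\,\leq\,Ce^{C|z|}\,|z|^{-d/\alpha}\left(1+\frac{|x-y|}{|z|^{1/\alpha}}\right)^{-(N-2+\gamma+\gamma^*)}
\end{equation}
for a.e. $(x,y)\in\Gamma\times\Gamma$.
\end{theorem}

\begin{proof}
Put $\rho:=|z|^{1/\alpha}$ and $\Pi(x,y):=\rho^{-d}(1+|x-y|/\rho)^{-\sigma}$, with $\sigma$ as in Corollary \ref{Cor-G}. In the first three steps we assume that $|z|\leq t_0:=\min\{\lambda_0^{-1},R_0^\alpha\}$.

\noindent$\bullet$ {\it\underline{Step 1}: estimates at the scale $\rho$.} Let $\mathcal C$ be the boundary of $\{\lambda\in\Sigma:|\lambda|\geq1/|z|\}$, oriented upwards. For $n\geq0$ define $T_n:H^*\to H$ by
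$$T_n:=\frac1{2\pi i}\int_{\mathcal C}(-\lambda z)^ne^{\lambda z}G_\lambda\,d\lambda.$$
Then $S_zf$ is the trace of $T_0(f,\cdot)_\Gamma$. On the two rays of $\mathcal C$ one has $\re(\lambda z)\leq-|\lambda z|\sin(\theta'-\theta)$, so that
$$\int_{\mathcal C}|\lambda z|^n|e^{\lambda z}|\,|d\lambda|\leq C_n|z|^{-1}.$$
Since $|z|^{-1}\rho^{2-N}=\rho^{-d}$, Corollary \ref{Cor-G} gives
\begin{equation}\label{Tn}
\|P_{x,\rho}T_nP_{y,\rho}^*\|\leq C\,\Pi(x,y),\qquad0\leq n\leq2k.
\end{equation}

\noindent$\bullet$ {\it\underline{Step 2}: estimates at small scales.} For $F\in H^*$ we have
$$\E(G_\lambda F,\varphi)=F(\varphi)-\lambda(G_\lambda F,\varphi)_\Gamma.$$
By Cauchy's theorem, $\int_{\mathcal C}\lambda^ne^{\lambda z}d\lambda=0$. Thus the term $F(\varphi)$ disappears after integration, and the functions $u_n:=T_nF$ satisfy \eqref{chain} for every $n\geq0$. Likewise, the functions $T_n^*F$ satisfy \eqref{chain} with $\E^*$ and $\bar z$.

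Let $r=4^{-j}\rho$, and let $Q_{x,r}$ be the second component of $P_{x,r}$, so that $\|Q_{x,r}u\|=M_\Gamma(u,r)$. We apply Proposition \ref{Prop-small} at $x$, take adjoints, and apply it again at $y$. Together with \eqref{Tn}, this gives
\begin{align*}
\|Q_{x,r}T_0Q^*_{y,r}\|&\leq C\sum_{n=0}^k\|P_{x,\rho}T_nQ^*_{y,r}\|=C\sum_{n=0}^k\|Q_{y,r}T_n^*P^*_{x,\rho}\|\\
&\leq C\sum_{n=0}^{2k}\|P_{y,\rho}T_n^*P^*_{x,\rho}\|\leq C\,\Pi(x,y).
\end{align*}
Because $Q^*_{y,r}f=r^{-d}(f,\cdot)_\Gamma$, this means that
\begin{equation}\label{blocks}
|(S_zf,g)_\Gamma|\leq Cr^d\,\Pi(x,y)\|f\|_\Gamma\|g\|_\Gamma
\end{equation}
whenever $f$ is supported in $B(y,r)$ and $g$ in $B(x,r)$.

\noindent$\bullet$ {\it\underline{Step 3}: the kernel.} Take a maximal $r$-separated set $\{x_i\}\subseteq\Gamma$, and a Borel partition $\{\Gamma_i\}$ of $\Gamma$ with $\Gamma\cap B(x_i,r/3)\subseteq\Gamma_i\subseteq B(x_i,r)$. Then $\mu(\Gamma_i)\geq cr^d$. For continuous $f$ and $g$, \eqref{blocks} yields
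$$|(S_zf,g)_\Gamma|\leq C\sum_{i,l}\Pi(x_i,x_l)\,\mu(\Gamma_i)\mu(\Gamma_l)\sup_{\Gamma_l}|f|\,\sup_{\Gamma_i}|g|.$$
Letting $j\to\infty$, we obtain
$$|(S_zf,g)_\Gamma|\leq C\int_\Gamma\int_\Gamma\Pi(x,y)|f(y)||g(x)|\,d\mu(y)\,d\mu(x).$$
By density this holds for all $f,g\in L^2_\mu(\Gamma)$. In particular $S_z$ is bounded from $L^1_\mu$ to $L^\infty_\mu$, so it has a bounded kernel $K_z$ by the Dunford--Pettis theorem. Testing with indicator functions multiplied by constant vectors, we find that $|K_z|\leq C\Pi$ a.e.

\noindent$\bullet$ {\it\underline{Step 4}: large times.} If $|z|>t_0$, put $z_0:=t_0z/(2|z|)$. By Step 3 and the finiteness of $\mu$,
$$\|S_z\|_{L^1\to L^\infty}\leq\|S_{z_0}\|_{L^2\to L^\infty}\|S_{z-2z_0}\|_{L^2\to L^2}\|S_{z_0}\|_{L^1\to L^2}\leq Ce^{C|z|}.$$
In this range $\Pi\geq c|z|^{-d/\alpha}$, and \eqref{kernel} follows after enlarging $C$.
\end{proof}

\begin{corollary}\label{Cor-Lp}
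If in addition $\gamma+\gamma^*>\alpha$, then $S_z$ extends to a holomorphic $C_0$-semigroup on $L^q_\mu(\Gamma;\C^m)$ over the sector $|\arg z|<\theta_A$, for every $q\in[1,\infty)$.
\end{corollary}

\begin{proof}
The hypothesis says that $\sigma>d$, so $\int_\Gamma\Pi(x,y)\,d\mu(y)\leq C$. Hence $\|S_z\|_{L^q\to L^q}\leq Ce^{C|z|}$ for $1\leq q\leq\infty$ and $|\arg z|\leq\theta$. For bounded $f$ we have $S_zf\to f$ in $L^2_\mu$ as $z\to0$ in this sector, and $S_zf$ stays bounded in $L^\infty_\mu$. Thus $S_zf\to f$ in $L^q_\mu$ for $q<\infty$, and strong continuity follows by density. Finally, $z\mapsto(S_zf,g)_\Gamma$ is holomorphic for bounded $f$ and $g$. By local boundedness and density, $z\mapsto S_z$ is holomorphic on $L^q_\mu$.
\end{proof}

\section{Examples: Poisson bounds}\label{sec5}

We write $M^\circ(v,r):=\inf_{e\in\C^m}M(v-e,r)$. The means of $v$ over $\Omega\cap B(x,s)$ and $\Omega\cap B(x,4s)$ differ by at most $CM^\circ(v,4s)$. Summing these differences, we see that {\bf (N)} holds as soon as Neumann solutions in $B(x,r)$ satisfy
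\begin{equation}\label{osc}
M^\circ(v,s)\leq C(s/r)^\kappa M(v,r),\qquad s\leq r,
\end{equation}
for some $\kappa>0$.

\subsection{Coefficients which are continuous at the boundary}

Let $\omega$ be a bounded nondecreasing function with $\omega(0+)=0$. We say that $(\Omega,A)$ has {\it boundary modulus} $\omega$ if there is $R_1>0$ such that the following hold for every $x\in\Gamma$.
\begin{enumerate}
\item[(i)] After a rigid motion taking $x$ to $0$, the domain agrees in $B(0,R_1)$ with $\{X_N>\phi(X')\}$, where $\phi\in C^1(\R^{N-1})$, $\phi(0)=0$ and $|\nabla\phi(X')|\leq\omega(|X'|)$.
\item[(ii)] There is a constant matrix $A_x$ with $|A(X)-A_x|\leq\omega(|X-x|)$ for a.e. $X\in\Omega$.
\end{enumerate}
Such an $\omega$ exists when $\Omega$ is of class $C^1$ and $A\in C(\overline\Omega)$. One can take $\omega(r)=C\min\{r^\kappa,1\}$ when $\Omega$ is of class $C^{1+\kappa}$ and $A\in C^\kappa$. Note that (ii) allows $A$ to be discontinuous inside $\Omega$.

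\begin{prop}\label{Prop-Dini}
Let Assumption \ref{As} hold with $\mu$ comparable to the surface measure, and let $(\Omega,A)$ have boundary modulus $\omega$. Then $A$ satisfies {\bf (N)}, and {\bf (D$_\gamma$)} for all $\gamma\in(0,1)$. If
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(r)}r\,dr<\infty,
\end{equation}
then $A$ satisfies {\bf (D$_1$)}.
\end{prop}

\begin{proof}
Fix $x\in\Gamma$ and use the coordinates in (i). All constants below are uniform in $x$.

\noindent$\bullet$ {\it\underline{Step 1}: flattening.} Let $\Psi(Y):=(Y',Y_N+\phi(Y'))$ and $B_r^+:=B(0,r)\cap\R^N_+$. For small $r$,
\begin{equation}\label{incl}
\Omega\cap B(x,r/2)\subseteq\Psi(B^+_r)\subseteq\Omega\cap B(x,2r).
\end{equation}
Composition with $\Psi$ turns $\E_0$ into a form whose coefficient $\tilde A$ satisfies $|\tilde A(Y)-A_x|\leq C\omega(2|Y|)$ near $0$. By \eqref{small2},
$$\re\int_{\R^N_+}\langle\tilde A\nabla\varphi,\nabla\varphi\rangle\,dY\geq c\int_{\R^N_+}|\nabla\varphi|^2\,dY$$
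for all $\varphi\in H^1(\R^N_+;\C^m)$ vanishing outside a small half-ball. Replace $\varphi$ by $\varphi(\cdot/t)$ and let $t\to0$. We find that $A_x$ satisfies the same inequality for every $\varphi$ of bounded support. Consequently, as in Lemma \ref{Lem-Cacc}, Dirichlet and Neumann solutions in small half-balls satisfy Caccioppoli's inequality, for both $\tilde A$ and $A_x$.

In the rest of the proof, $M$ and $M^\circ$ refer to half-balls. We let $\m:=M$ in the Dirichlet case and $\m:=M^\circ$ in the Neumann case.

\noindent$\bullet$ {\it\underline{Step 2}: constant coefficients.} Let $v$ be a Dirichlet or Neumann solution for $A_x$ in $B^+_r$. We have the classical estimate
$$\sup_{B^+_{r/2}}|\nabla v|\leq Cr^{-1}M(v,r).$$
Indeed, tangential difference quotients of $v$ solve the same problem, so Caccioppoli's inequality bounds all tangential derivatives of $\nabla v$ in $L^2$ on smaller half-balls. Coercivity implies the Legendre--Hadamard condition, so the matrix multiplying $\partial_N^2v$ in the system has a bounded inverse. The system then bounds the remaining derivatives, and Sobolev's embedding applies. In the Dirichlet case $v(0)=0$, and in the Neumann case we may subtract any constant from $v$. In both cases,
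\begin{equation}\label{const}
\m(v,s)\leq C(s/r)\,\m(v,r),\qquad s\leq r.
\end{equation}

\noindent$\bullet$ {\it\underline{Step 3}: freezing the coefficients.} Let $u$ be a Dirichlet or Neumann solution for $\tilde A$ in $B_R^+$, with $R$ small, and let $r\leq R$. Put $e:=0$ in the Dirichlet case, and let $e$ be the mean of $u$ over $B_r^+$ in the Neumann case. For $U:=\eta(u-e)$, Caccioppoli's inequality gives $\|\nabla U\|_{L^2}\leq Cr^{N/2-1}\m(u,r)$. Consider the functions in $H^1(\R^N_+;\C^m)$ which vanish outside $B_r^+$, and which have zero trace in the Dirichlet case. In this space there is $\xi$ such that
$$\int\langle A_x\nabla\xi,\nabla\varphi\rangle\,dY=\int\langle(A_x-\tilde A)\nabla U,\nabla\varphi\rangle\,dY$$
for every $\varphi$ in the space. Then $v:=U-\xi$ is a solution of the same kind for $A_x$ in $B^+_{r/4}$, and
$$\m(u-v,r/4)\leq Cr^{1-N/2}\|\nabla\xi\|_{L^2}\leq C\omega(2r)\,\m(u,r).$$
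Let $r_j:=4^{-j}R$. By \eqref{const} and Lemma \ref{Lem-iter} with $\gamma=1$,
$$\m(u,r_J)\leq C4^{-J}\exp\Big(C\sum_{j<J}\omega(2r_j)\Big)\m(u,R).$$
Since $\omega(0+)=0$, the exponential factor is at most $C_\epsilon4^{\epsilon J}$ for every $\epsilon>0$. Under \eqref{Dini} it is bounded. Returning to $\Omega$ by means of \eqref{incl}, we obtain the stated conditions {\bf (D$_\gamma$)} in the Dirichlet case, and \eqref{osc} in the Neumann case.
\end{proof}

\begin{theorem}\label{Thm-Poisson}
Let $\mu$ be comparable to the surface measure, let Assumption \ref{As} hold with $d=N-1$, and let $(\Omega,A)$ have boundary modulus $\omega$. Let $\theta<\theta_A$. The following hold, the estimates being valid for $z\neq0$ with $|\arg z|\leq\theta$ and a.e. $x,y\in\Gamma$.
\begin{enumerate}
\item[(a)] If $\omega$ satisfies the Dini condition \eqref{Dini}, then
$$|K_z(x,y)|\,\leq\,Ce^{C|z|}\,\frac{|z|}{(|z|+|x-y|)^N}.$$
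\item[(b)] In general, for every $\epsilon\in(0,1)$,
$$|K_z(x,y)|\,\leq\,C_\epsilon e^{C_\epsilon|z|}\,\frac{|z|^{1-\epsilon}}{(|z|+|x-y|)^{N-\epsilon}}.$$
\item[(c)] For every $q\in[1,\infty)$, $S_z$ is a holomorphic $C_0$-semigroup on $L^q_\mu(\Gamma;\C^m)$ over the sector $|\arg z|<\theta_A$. This is the right half-plane when $A=A^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\alpha=1$, and $(\Omega,A^*)$ also has boundary modulus $\omega$. By Proposition \ref{Prop-Dini}, Theorem \ref{Thm-general} applies with $\gamma=\gamma^*=1$ in (a), and with $\gamma=\gamma^*=1-\epsilon/2$ in (b). Corollary \ref{Cor-Lp} gives (c).
\end{proof}

Take $m=1$, $\beta=0$, $z=t>0$ and the surface measure, with $\Omega$ of class $C^{1+\kappa}$, complex $A,\hat a,\check a\in C^\kappa$ and complex $V\in L^\infty$. Then part (a) is the statement conjectured in \cite{EO24}. The open sets in \cite{EO24} need not be connected, but they have finitely many components, which can be treated separately.

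\subsection{Rapidly oscillating coefficients}

\begin{corollary}
Let $\Omega$ be a bounded $C^{1+\kappa}$-domain with its surface measure. Let $A$ be periodic and H\"older continuous on $\R^N$, with $\re\langle A\xi,\xi\rangle\geq c|\xi|^2$, and let $\E_1=0$. Then the estimate of Theorem \ref{Thm-Poisson}(a) holds for the coefficients $A(\cdot/\ell)$ and real $z>0$, with $C$ independent of $\ell>0$.
\end{corollary}

\begin{proof}
Regard the system as a real system of size $2m$. We use the boundary Lipschitz estimates of Avellaneda and Lin \cite{AL} for the Dirichlet problem, and of Armstrong and Shen \cite{AS} for the Neumann problem (proved in \cite{KLS} in the symmetric case). They state that Dirichlet and Neumann solutions in $B(x,r)$ satisfy $\sup_{\Omega\cap B(x,r/2)}|\nabla v|\leq Cr^{-1}M(v,r)$, with $C$ independent of $\ell$. Hence {\bf (D$_1$)} and {\bf (N)} hold uniformly in $\ell$, for $A(\cdot/\ell)$ and for its adjoint. The only other constant not given by a direct estimate is the one in Proposition \ref{Prop-solv}. In the present case, for small angles $\theta'<\theta''$, that proposition holds with $\lambda_0=1$ and a uniform constant. This follows from the Lax--Milgram theorem and the inequality $\|u\|_\Omega\leq C(\|\nabla u\|_\Omega+\|u\|_\Gamma)$.
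\end{proof}

\section{Examples: irregular domains and coefficients}\label{sec6}

\subsection{Planar uniform domains}

Uniform domains have the extension property \cite{Jo}. Among them is the Koch snowflake domain, whose boundary carries a $d$-Ahlfors measure for $d=\log4/\log3$. In the plane no regularity of $A$ is needed.

\begin{theorem}
Let Assumption \ref{As} hold.
\begin{enumerate}
\item[(a)] Condition {\bf (D$_\gamma$)} always holds for some $\gamma>1-N/2$.
\item[(b)] If $N=2$ and $\Omega$ is a uniform domain, then {\bf (N)} holds as well. Consequently, there is $\sigma>0$ such that, for $|\arg z|\leq\theta<\theta_A$,
$$|K_z(x,y)|\leq Ce^{C|z|}|z|^{-1}\big(1+|z|^{-1/d}|x-y|\big)^{-\sigma}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $v$ be a Dirichlet solution in $B(x,r)$, let $s\leq r/4$, and put $h(X):=|X-x|+s\geq\delta(X)+s$. By \eqref{Hardy}, $\|\varphi/h\|_\Omega\leq C\|\varphi\|_H$ for all $\varphi$ with zero trace. We repeat the weighted estimate in Step 1 of Proposition \ref{Prop-large}, with this $h$, the form $\E_0$ and $\lambda=0$. For $w:=(r/h)^\varepsilon$ it gives
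$$\|\eta wv/h\|_\Omega\leq C\|\eta wv\|_H\leq Cr^{N/2-1}M(v,r).$$
Since $h\leq2s$ on $B(x,s)$, we conclude that $M(v,s)\leq C(s/r)^{1-N/2+\varepsilon}M(v,r)$.

(b) A planar uniform domain supports the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\inf_{e\in\C^m}\|v-e\|_{L^2(\Omega\cap B(X,s))}\leq C\|\nabla v\|_{L^1(\Omega\cap B(X,Cs))},\qquad X\in\overline\Omega
\end{equation}
(see \cite{BS,HK}). Let $v$ be a Neumann solution in $B(x,r)$, and let $g$ be $|\nabla v|$ extended by zero outside $\Omega$. Lemma \ref{Lem-Cacc}, applied to $v-e$, and \eqref{SP} show that the $L^2$-mean of $g$ over a ball is bounded by a multiple of its $L^1$-mean over a fixed dilate, provided that the dilate lies in $B(x,r)$. By Gehring's lemma \cite[Chapter V]{Gi} and Lemma \ref{Lem-Cacc}, there is $q>2$ such that
$$\|g\|_{L^q(B(x,r/4))}\leq Cr^{2/q-1}\|g\|_{L^2(B(x,r/2))}\leq Cr^{2/q-1}M(v,r).$$
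Now \eqref{SP} and H\"older's inequality give \eqref{osc} with $\kappa=1-2/q$. The same arguments apply to $A^*$. Since $\alpha=d$ when $N=2$, the kernel estimate follows from Theorem \ref{Thm-general}.
\end{proof}

\subsection{Limits of the estimates}

The first example shows that the Dini condition cannot be omitted from Theorem \ref{Thm-Poisson}(a).

\begin{example}
Let $\Phi$ be holomorphic in the unit disc, with $\Phi'(\zeta)=1/\log\big(4/(1-\zeta)\big)$. Then $\re\Phi'>0$, so $\Phi$ is injective on the closed disc. Both $\Phi'$ and $\arg\Phi'$ extend continuously to the circle, and $\Phi'$ vanishes only at $\zeta=1$. Hence the image $\Omega$ is a $C^1$-domain. Consider the Laplacian on $\Omega$, with $\mu$ the arc length. If $f,g\geq0$ are Lipschitz functions on $\Gamma$ with disjoint supports, the conformal invariance of the Dirichlet integral and Douglas' formula give
$$\lim_{t\to0}\frac{(S_tf,g)_\Gamma}t=\frac1\pi\int_{|\zeta|=1}\int_{|\zeta'|=1}\frac{f(\Phi(\zeta))\,g(\Phi(\zeta'))}{|\zeta-\zeta'|^2}\,|d\zeta|\,|d\zeta'|.$$
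Thus \eqref{Poisson} would imply
$$|\Phi(\zeta)-\Phi(\zeta')|^2\leq C|\Phi'(\zeta)|\,|\Phi'(\zeta')|\,|\zeta-\zeta'|^2.$$
This is false for $\zeta=1$ and $\zeta'=-1$.
\end{example}

The second example shows that, for systems, Theorem \ref{Thm-Poisson}(b) can fail when $A$ is discontinuous at the boundary, even over a smooth domain.

\begin{example}
Let $N\geq4$ and $m=N-1$. De Giorgi \cite{DG} constructed a bounded, uniformly elliptic system on $\R^{N-1}$, with coefficients smooth away from the origin, which has the unbounded weak solution $v(X')=X'|X'|^{-a}$ for some $a>1$. We add the term $-\partial_N^2$ to this system, and regard $v$ as a solution on $\R^N$. Let $\Omega$ be a smooth bounded convex domain whose boundary meets the axis $\{X'=0\}$ at two points, and is flat and orthogonal to the axis near both. Near these points the conormal derivative of $v$ vanishes, and elsewhere it is bounded. So $f:=v|_\Gamma$ is unbounded, while $f\in D(\DN)$ and $\DN f\in L^\infty_\mu(\Gamma)$.

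Suppose that the estimate of Theorem \ref{Thm-Poisson}(b) held for some $\epsilon\in(0,1)$. Then, for large $\lambda$, the operator $(\lambda+\DN)^{-1}$ would map $L^q_\mu$ into $L^{\tilde q}_\mu$ whenever $0\leq1/q-1/\tilde q<1/(N-1)$. Iterating the identity $f=(\lambda+\DN)^{-1}(\lambda f+\DN f)$ would give $f\in L^\infty_\mu(\Gamma)$, a contradiction.
\end{example}

\end{document}
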